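\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QHD}{\texorpdfstring{$\mathbb{Q}$HD}{QHD}}
\newcommand{\cone}[1]{\langle #1\rangle}

\title[Rational homology disk degenerations: a short proof]
{A short proof of the classification of rational homology disk
degenerations of elliptic surfaces}
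\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canedo and Urz\'ua classified the degenerations of elliptic surfaces whose
singularities are weighted homogeneous and are smoothed with Milnor number
zero, extending a theorem of Kawamata on Wahl singularities. We give a short
proof of their classification, which reproves Kawamata's along the way. All
discrepancies along an elliptic fiber are governed by one rational number.
This forces the fiber to be toric along each of its arms, where a single shear
of $\Z^2$ accounts for the Wahl singularities and for the slides.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}

A smoothing of a normal complex surface singularity is a \emph{rational
homology disk} (\QHD) smoothing when its Milnor number is zero. The first
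examples go back to Wahl \cite{W81}. They include the cyclic quotients
$\frac{1}{n^2}(1,n\alpha-1)$ with $\gcd(n,\alpha)=1$, now called Wahl
singularities. As in \cite{CU}, a \emph{\QHD{} singularity} will mean a weighted
homogeneous singularity that has such a smoothing. Bhupal and Stipsicz
\cite{BS}, building on \cite{SSW}, found all their resolution graphs. (The
recent preprints \cite{BPSS,PS1} show that weighted homogeneity is automatic.
We will not need this.)

A \emph{\QHD{} surface} is a normal projective surface $W$ all of whose
singularities are \QHD. A \emph{\QHD{} smoothing} of $W$ is a proper flat family
$(W\subset\W)\to(0\in\D)$ over a disk, with nonsingular projective fibers $W_t$
for $t\neq0$, which is a \QHD{} smoothing at every singular point of $W$.
Suppose that $K_W$ is nef and that $W_t$ has Kodaira dimension $1$. Kawamata
\cite[Thm.~4.2]{Ka} described $W$ when all its singularities are Wahl. Canedo
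and Urz\'ua removed that restriction, and the purpose of this paper is to give
a simpler proof of their theorem.

\begin{theorem}[{\cite[Thm.~1.2]{CU}}]\label{main}
Suppose that a \QHD{} surface $W$ has nef canonical class and admits a \QHD{}
smoothing with $\kappa(W_t)=1$ for $t\neq0$. Then $W$ carries an elliptic
fibration $W\to B$. If a fiber passes through a singular point of $W$, then its
preimage in the minimal resolution of $W$ either is listed in
Table~\ref{tabWahl}, or is obtained from an entry of Table~\ref{tabQHD} by a
(possibly empty) sequence of slidings (Definition~\ref{sliding}).
\end{theorem}

The tables are read as follows. The \emph{weight} of a curve is minus its
self-intersection. A chain of nonsingular rational curves is written as its
list of weights $[e_1,\dots,e_r]$, where $2^q$ stands for $q$ entries equal to
$2$. The star graph $(e_0;L_1,L_2,\dots)$ has a central curve of weight $e_0$
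and legs $L_i$, read from the center outwards. In Table~\ref{tabWahl}, bold
entries are the curves that are not contracted in $W$. In Table~\ref{tabQHD}
the whole star graph is contracted, and each dot over a weight stands for an
additional $(-1)$-curve, which meets that curve transversally at one point and
meets nothing else.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$I_d(n,\alpha)$ & a cycle $L,\mathbf{1},L,\mathbf{1},\dots,L,\mathbf{1}$ with
$d\geq1$ copies of one Wahl chain $L$\\
$II(2)$ & $[4]$, and a $(-1)$-curve tangent to it\\
$II(3)$ & $[5,2]$, and a $(-1)$-curve through its node\\
$II(4)$ & $(2;[2],[6],[\mathbf{1},4])$\\
$II(5)$ & $(5;[2],[3],[\mathbf{1},2,2,2,7])$\\
$III(2)$ & $(\mathbf{1};[\mathbf{2}],[4],[4])$\\
$III(3)$ & $(5;[2],[\mathbf{1},2,5],[\mathbf{1},2,5])$\\
$IV(2)$ & $(4;[\mathbf{1},4],[\mathbf{1},4],[\mathbf{1},4])$\\
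\hline
\end{tabular}
\medskip
\caption{Kawamata's fibers. The first may lie over a multiple fiber.}
\label{tabWahl}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Name & Configuration & $(x,y)$ & $1/\eps$\\
\hline
II.v3.f.0 & $(\dot2;[2],[3],[6])$ & & $6$\\
III.v3.c.0 & $(\ddot3;[2],[4],[4])$ & & $4$\\
IV.v3.a.0 & $(\dddot{4};[3],[3],[3])$ & & $3$\\
\hline
II.v3.a & $(4;[3],[6],[\dot2,2,2,3])$ & $(3,1)$ & $7$\\
II.v3.b & $(3;[3],[6],[2,\dot2,3,3])$ & $(3,2)$ & $8$\\
II.v3.c & $(3;[2],[6],[\dot2,2,4])$ & $(2,1)$ & $7$\\
II.v3.d & $(2;[2],[6],[2^q,3,\dot2,2,q+5])$ & $(2,2q+3)$ & $2q+9$\\
II.v3.e & $(2;[3],[6],[2^q,4,\dot2,2,2,q+4])$ & $(3,3q+4)$ & $3q+10$\\
II.v3.f & $(2;[2],[3],[2^{q-1},\dot2,q+6])$, \ $q\geq1$ & $(1,q)$ & $q+6$\\
II.v3.g & $(2;[3],[6],[2^q,3,2,\dot2,3,q+4])$ & $(3,3q+5)$ & $3q+11$\\
II.v3.i & $(2;[3],[6],[2^q,\dot2,q+3])$ & $(1,q+1)$ & $3q+9$\\
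II.v3.j & $(2;[2],[6],[2^q,\dot2,q+4])$ & $(1,q+1)$ & $2q+8$\\
III.v3.b & $(3;[4],[4],[\ddot3,2,3])$ & $(2,1)$ & $5$\\
III.v3.d & $(2;[2],[4],[2^q,\ddot3,q+5])$ & $(1,q+1)$ & $q+5$\\
III.v3.g & $(2;[4],[4],[2^q,3,\ddot3,2,q+4])$ & $(2,2q+3)$ & $2q+7$\\
III.v3.h & $(2;[4],[4],[2^q,\ddot3,q+3])$ & $(1,q+1)$ & $2q+6$\\
IV.v3.e & $(2;[3],[3],[2^q,\dddot{4},q+4])$ & $(1,q+1)$ & $q+4$\\
\hline
III.v3.a & $(4;[4],[\dot2,5],[\dot2,2,3])$ & $(1,1),(2,1)$ & $5$\\
III.v3.c & $(3;[2],L,L)$, \ $L=[2^{p-1},\dot2,p+4]$, \ $p\geq1$ & $(1,p)$ & $p+4$\\
IV.v3.a & $(4;L,L,L)$, \ $L=[2^{p-1},\dot2,p+3]$, \ $p\geq1$ & $(1,p)$ & $p+3$\\
IV.v3.b & $(3;[3],[2^q,\ddot3,q+4],[2^q,\dot2,q+4])$ & $(1,q+1)$ & $q+4$\\
\hline
II.v4.c & $(3;[2],[3],[6],[2^p,\dot2,p+2])$ & $(1,p+1)$ & $6p+12$\\
III.v4.b & $(3;[2],[4],[4],[2^p,\ddot3,p+2])$ & $(1,p+1)$ & $4p+8$\\
IV.v4.a & $(3;[3],[3],[3],[2^p,\dddot{4},p+2])$ & $(1,p+1)$ & $3p+6$\\
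\hline
\end{tabular}
\medskip
\caption{The fibers of Canedo and Urz\'ua, with $p,q\geq0$ unless stated
otherwise. The last two columns are defined in Sections \ref{s3} and \ref{s4}.}
\label{tabQHD}
\end{table}

Let $X\to W$ be the minimal resolution, and let $X\to S$ be the relatively
minimal model. The proof in \cite{CU} starts by classifying the exceptional
divisors of $X\to S$ that meet the remaining curves contracted in $W$ only
once. This uses bounds and explicit formulas for discrepancies. It then builds
the admissible star graphs one family at a time, and decides which of the
leftover chains have M-resolutions. The fibers with only Wahl singularities are
quoted from \cite{Ka}, and the fibration is obtained from one on the threefold
$\W$.

We use none of these steps. As in \cite{CU}, the list of Bhupal and Stipsicz is
an input; it is recalled in Section~\ref{s2} with the other facts that we
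quote. In Section~\ref{s3} we get the fibration from semicontinuity and the
Hodge index theorem. Near a fiber $F$ of $S$, the log discrepancies of $W$ are
those of a pair $(S,(1-\eps)F)$. They can therefore be followed through the
blow-ups by addition alone, and they never exceed $1$. This and one count show
that the fiber of $X$ is essentially a cycle or a star. In Section~\ref{s4} we
label the curves on each arm of the star by vectors in $\Z^2$. The
$(-1)$-curves that cut off Wahl chains turn out to be consecutive points in an
orbit of a shear (Lemma~\ref{orbit}). If the center has positive log
discrepancy, one inequality then gives Kawamata's list. Otherwise, undoing the
shear undoes the slides, and Table~\ref{tabQHD} is read off from the list of
Bhupal and Stipsicz.

Several ingredients have earlier sources. The number $1-\eps$ is the
coefficient $\lambda$ in the canonical class formula of \cite[Lem.~6.1]{CU}
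(for a nonmultiple fiber), which extends \cite[Thm.~4.4]{Ka}. There it is
computed after the classification, whereas here it is the starting point. The
count of components in Proposition~\ref{crepant} and the way of excluding
starred fibers are adapted from \cite[Rem.~4.2, Prop.~4.4]{CU}. Crepant models
of $(S,\lambda F)$, with $\lambda$ the log canonical threshold, appear in the
treatment of Kodaira's fibers in \cite[\S7.2]{Pr}, which follows Shokurov. The
lattice description of Wahl singularities is standard, see \cite{AK}. Slides
were used in \cite{UZ}, and our shear is the one familiar from nodal slides in
almost toric geometry \cite{Sy}. Finally, blowing up the three stars of
Section~\ref{s3} is how the classes $\mathcal A,\mathcal B,\mathcal C$ are
defined in \cite{SSW}. We do not revisit the applications to Dolgachev surfaces
given in \cite{CU}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
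\section{Basics on \QHD{} singularities and Wahl chains}\label{s2}

The labels in the next statement are those of \cite[Figs.~1 and 2]{BS}. The
same list, written with continued fractions, is in \cite[Tables 1 and 2]{PS2}.

\begin{theorem}[\cite{BS}]\label{list}
The minimal resolution graph of a \QHD{} singularity which is not Wahl is, for
some $p,q,r\geq0$, one of the graphs of valency $3$
\[
\begin{array}{ll}
\mathrm{(a)}\ (4;[2^q,p+3],[2^p,r+3],[2^r,q+3]), &
\mathrm{(f)}\ (2;[2],[3],[2^q,q+6]),\\[2pt]
\mathrm{(b)}\ (3;[p+3],[2^r,q+4],[2^q,3,2^p,r+3]), &
\mathrm{(g)}\ (2;[p+3],[r+4],[2^q,3,2^r,3,2^p,q+4]),\\[2pt]
\mathrm{(c)}\ (3;[2],[2^r,q+4],[2^q,r+4]), &
\mathrm{(h)}\ (2;[4],[4],[2^q,3,q+3]),\\[2pt]
\mathrm{(d)}\ (2;[2],[r+4],[2^q,3,2^r,q+5]), &
\mathrm{(i)}\ (2;[3],[6],[2^{q+1},q+3]),\\[2pt]
\mathrm{(e)}\ (2;[3],[p+3],[2^q,4,2^p,q+4]), &
\mathrm{(j)}\ (2;[2],[6],[2^{q+1},q+4]),
\end{array}
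\]
or one of the graphs of valency $4$
\begin{gather*}
(3;[3],[3],[3],[2^p,4,p+2]),\qquad (3;[2],[4],[4],[2^p,3,p+2]),\\
(3;[2],[3],[6],[2^p,2,p+2]).
\end{gather*}
\end{theorem}

Let $\phi\colon X\to W$ be the minimal resolution of a \QHD{} surface. The
\emph{log discrepancies} $a(\Gamma)$ of the exceptional curves are defined by
\[
\phi^*K_W\equiv K_X+\sum_\Gamma(1-a(\Gamma))\,\Gamma ,
\]
and they depend only on the resolution graph. For all other curves of $X$ we
set $a(\Gamma)=1$. The number of components of a divisor $C$ is denoted by
$|C|$.

\begin{remark}\label{facts}
Let $C$ be the reduced exceptional divisor over one \QHD{} singularity, and let
$D=\sum_{\Gamma\subset C}(1-a(\Gamma))\Gamma$. We will use the following.
\begin{enumerate}
\item The singularity is rational, and $D^2=-|C|$ \cite[Prop.~2.4]{SSW}.
\item By rationality, $C$ is a tree of nonsingular rational curves with normal
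crossings, and $Z\cdot(Z+K_X)<0$ for every nonzero effective integral divisor
$Z$ supported on $C$ \cite{Ar}.
\item We have $a(\Gamma)<1$ for all $\Gamma\subset C$, because the resolution
is minimal and the singularity is not Du Val.
\item We have $K_X\cdot C=|C|$ in valency $4$, and $K_X\cdot C=|C|+1$
otherwise. Indeed, $K_X\cdot C-|C|$ is the sum of $e-3$ over all weights $e$.
For star graphs, add up the entries in Theorem~\ref{list}. Wahl chains are
generated from $[4]$ by raising one end by $1$ and appending a $2$ at the other
\cite[Prop.~3.11]{KSB}, which preserves this sum.
\item The total space of any \QHD{} smoothing has $\Q$-Cartier canonical class
\cite[Prop.~3.1]{W13}.
\end{enumerate}
\end{remark}

We recall the toric description of chains \cite[\S\S2.2, 2.5, 2.6]{Fu}. Let
$u,u'\in\Z^2$ be primitive, with $\det(u,u')>0$. A \emph{resolution} of the
cone $\cone{u,u'}$ is a sequence $u=v_0,v_1,\dots,v_{r+1}=u'$ of lattice
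vectors in this cone with $\det(v_i,v_{i+1})=1$. Its chain $[e_1,\dots,e_r]$ is
given by
\begin{equation}\label{toric}
v_{i-1}+v_{i+1}=e_iv_i .
\end{equation}
Blowing up a node inserts the sum of two consecutive vectors. Every resolution
blows down to the \emph{minimal} one, which is the only one with all
$e_i\geq2$. The minimal resolution is that of a cyclic quotient singularity of
order $\det(u,u')$. Its index is the least common denominator of the values on
$\Z^2$ of the linear form that equals $1$ at $u$ and $u'$.

For a primitive vector $w$, consider the shear
$\tau_w\in\mathrm{SL}_2(\Z)$ given by
\[
\tau_w(v)=v+\det(v,w)\,w .
\]

\begin{lemma}\label{wahlcone}
Let $u,u',w$ be primitive, with $\det(u,u')>0$ and
$\det(u,w)=\det(u',w)=n\geq2$. Then $\cone{u,u'}$ defines a Wahl singularity if
and only if $u'=\tau_w(u)$.
\end{lemma}

\begin{proof}
We have $u'=u+\ell w$ for an integer $\ell>0$, so the order is $\ell n$. The
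linear form above is $\det(\,\cdot\,,w)/n$, so the index is $n$. Now
$\frac1M(1,Q)$ has index $M/\gcd(M,Q+1)$. Hence it is Wahl exactly when its
order is the square of its index, which here means $\ell=n$.
\end{proof}

We finish with the operations that appear in Theorem~\ref{main}, taken from
\cite[Def.~3.17, Rem.~3.18]{CU}.

\begin{definition}\label{sliding}
Consider a configuration of curves containing a star graph $\Sigma$ with a leg
$L$. Let $\Gamma$ be a $(-1)$-curve that meets $\Sigma$ transversally at one
point, which lies on the central curve or on a curve of $L$ other than the
last. To \emph{slide} $\Gamma$ along $L$ is to contract $\Gamma$, and then to
blow up nodes of the chain formed by the center and $L$ so that $\Sigma$
reappears, with $L$ now followed by a $(-1)$-curve and a Wahl chain. An
\emph{Aslide} replaces $k$ disjoint $(-1)$-curves attached to one curve of
$\Sigma$ by a chain $[1,2^{k-1}]$, attached to that curve through its
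$(-1)$-curve. Both operations are called \emph{slidings}.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Log discrepancies along elliptic fibers}\label{s3}

From now on $W$ is as in Theorem~\ref{main}.

\begin{proposition}\label{fibration}
There is an elliptic fibration $W\to B$ such that $K_W$ has degree zero on
every component of every fiber.
\end{proposition}

\begin{proof}
By Remark~\ref{facts}(5), some multiple $kK_\W$ is Cartier, and it restricts to
$kK_{W_t}$ for all $t$, including $t=0$. Thus $K_W^2=K_{W_t}^2\leq0$, and
$K_W^2=0$ as $K_W$ is nef. By semicontinuity, for very general $t$ we have
$h^0(jkK_W)\geq h^0(jkK_{W_t})$ for all $j$. Hence $h^0(H)\geq2$ for some
$H=\phi^*(jkK_W)$ with $j>0$.

The moving part $M$ of $|H|$ is nef, so $0\leq M^2\leq H\cdot M\leq H^2=0$.
Therefore $|M|$ has no base points, and its Stein factorization is a fibration
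$X\to B$ over a curve. By the Hodge index theorem, $H$ is numerically a
positive multiple of a fiber. So a curve lies in a fiber if and only if it has
degree zero for $\phi^*K_W$. In particular the fibration descends to $W$. A
general fiber misses the exceptional curves, so it has degree zero for $K_X$,
and its genus is $1$.
\end{proof}

\begin{notation}
Let $\pi\colon X\to S$ be the relatively minimal model over $B$. Fix a fiber of
$W$ through a singular point; all that follows takes place near it. Let $F$ be
the corresponding fiber of $S$ divided by its multiplicity, and let $\rho=|F|$.
In the language of \cite{CU}, $\pi$ is an \emph{M-modification} of $F$. Let $R$
be the reduced fiber of $X$. A component of $R$ is \emph{black} if $\phi$
contracts it, and \emph{white} otherwise. Thus
\[
a<1\ \text{ on black curves},\qquad a=1\ \text{ on white curves},
\]
and all $(-1)$-curves are white. Let $C$ be the sum of the black curves, let
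$D=\sum_{\Gamma\subset C}(1-a(\Gamma))\Gamma$, and let $E$ be the part of the
exceptional divisor $K_X-\pi^*K_S$ supported on $R$. A curve on a surface
between $S$ and $X$ is identified with its proper transform in $X$.
\end{notation}

\begin{proposition}\label{crepant}
We have $D+E=(1-\eps)\,\pi^*F$ for some rational number $0<\eps<1$. There are
exactly $|C|$ blow-ups over $F$, and exactly $\rho$ white curves.
\end{proposition}

\begin{proof}
For every $\Gamma\subset R$ we have
$E\cdot\Gamma=K_X\cdot\Gamma=-D\cdot\Gamma$. Zariski's lemma
\cite[III.8.2]{BHPV} gives $D+E=\lambda\pi^*F$ with $\lambda>0$. Moreover
$E^2=-D\cdot E=D^2=-|C|$ by Remark~\ref{facts}(1). So there are $|C|$ blow-ups,
and $|R|=\rho+|C|$.

Write $\pi^*F-E=Z-Z'$, where $Z$ and $Z'$ are effective without common
components. Then $Z\neq0$ and $Z\cdot(Z+K_X)=Z\cdot(Z+E)=Z\cdot Z'\geq0$. If
$\lambda\geq1$, then $Z\leq D$ is supported on $C$, against
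Remark~\ref{facts}(2). So $\lambda<1$, and we put $\eps=1-\lambda$.
\end{proof}

Comparing coefficients, we see that all components of $F$ are black, and that
those of multiplicity one in $F$ have $a=\eps$. In particular $F$ is not a
nonsingular elliptic curve. Next, suppose that a step of $\pi$ blows up a point
at which the components $\Gamma_i$ of the fiber have multiplicities $\nu_i$.
By the same comparison, the new curve has $a=2-\sum\nu_i(1-a(\Gamma_i))$. We
call the blow-up \emph{free} if its center is a nonsingular point of the
reduced fiber. Thus
\begin{equation}\label{rules}
1\ \geq\ a(\text{new curve})=
\begin{cases}
a(\Gamma)+1 & \text{for a free blow-up on }\Gamma,\\
a(\Gamma)+a(\Gamma') & \text{for a node with branches }\Gamma,\Gamma'.
\end{cases}
\end{equation}
In particular, \emph{free blow-ups occur only on curves with $a\leq0$.}

Let $S'\to S$ be the minimal sequence of blow-ups after which the reduced fiber
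$F'$ has only nodes. By Kodaira's classification \cite[V.7]{BHPV}, we have
$S'=S$ unless $F$ has type $II$, $III$ or $IV$. In these cases $F'$ is a star,
made of a central $(-1)$-curve $\Gamma_0$ and three curves which we call
\emph{ends}:
\[
\begin{array}{c|c|c|c|c}
F & \rho & \text{blow-ups in }S'\to S & \text{weights of the ends} & N\\ \hline
II & 1 & 3 & 2,3,6 & 6\\
III & 2 & 2 & 2,4,4 & 4\\
IV & 3 & 1 & 3,3,3 & 3
\end{array}
\]
With $N$ as in the last column, the center and an end $G$ of weight $m$ satisfy
\begin{equation}\label{ends}
a_0:=a(\Gamma_0)=N\eps-1,\qquad a(G)=\frac{N\eps}{m}=\frac{1+a_0}{m}>0 .
\end{equation}

\begin{lemma}\label{small}
Either $R$ is one of $II(2)$, $II(3)$, $III(2)$, or $\pi$ factors through $S'$
and all components of $F'$ are black.
\end{lemma}

\begin{proof}
We may assume that $F$ has type $II$, $III$ or $IV$. Until $S'$ is reached, all
curves have $a>0$ and the reduced fiber has a single singular point, so the
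next center is forced. Thus one of $X$ and $S'$ dominates the other. Suppose
that $X$ dominates $S'$ and that $F'$ has a white component. Then $a_0=1$ by
\eqref{ends}, and \eqref{rules} allows no further blow-up, so $X=S'$.

It remains to look at the surfaces $X$ dominated by $S'$. The $\rho$ white
curves are exceptional over $S$. This excludes type $IV$, and in type $III$ it
leaves only $III(2)$. In type $II$ the last exceptional curve is the only white
one. One blow-up gives $II(2)$, and two give $II(3)$. Three would make $[6]$ a
connected component of $C$, but $[6]$ is not a Wahl chain.
\end{proof}

In the rest of the paper we assume the second alternative of
Lemma~\ref{small}. Every step of $X\to S'$ is then a free blow-up or the
blow-up of a node.

\begin{definition}
A \emph{tail} is a chain $[1,2,\dots,2]$ of white curves, possibly just $[1]$,
that meets the rest of $R$ at a single point, where its $(-1)$-curve crosses a
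curve with $a=0$. A \emph{bridge} is a white $(-1)$-curve that meets the rest
of $R$ at exactly two points, both on black curves. A \emph{branching} is a
free blow-up on a curve with $a<0$.
\end{definition}

\begin{lemma}\label{white}
Each free blow-up in $X\to S'$ is a branching or starts a tail. Each white
curve is a bridge or lies in a tail.
\end{lemma}

\begin{proof}
We follow the blow-ups in order, using \eqref{rules}. A branching creates a
black curve. A free blow-up on a curve $\Gamma$ with $a(\Gamma)=0$ creates a
white curve. The only point of it that may be blown up is its intersection with
$\Gamma$, and this creates another white curve. Repeating, we get a tail. Any
other white curve comes from a node of two black curves with
$a(\Gamma)+a(\Gamma')=1$. Both summands are less than $1$, so both are
positive. Hence no point of the new curve may be blown up, and it is a bridge.
\end{proof}

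\begin{proposition}\label{shape}
The fiber $F$ has type $I_d$ with $d\geq1$, $II$, $III$ or $IV$. In the last
three cases there is at most one branching, and it takes place on $\Gamma_0$.
\end{proposition}

\begin{proof}
Assume that $F$ is not of type $I_d$, so that $R$ is a tree. Let $b$,
$\vartheta$, $\sigma$ and $v_4$ be the numbers of bridges, tails, branchings
and singularities of valency $4$. Put $\eta=1$ for the types $II$, $III$, $IV$,
and $\eta=0$ for the starred types. We compute $K_X\cdot R$ twice.

The divisor $C$ has $b+1$ connected components, and each bridge or tail has
degree $-1$ for $K_X$. By Remark~\ref{facts}(4),
\[
K_X\cdot R=(|C|+b+1-v_4)-b-\vartheta .
\]
On the other hand, $K_{S'}\cdot F'$ exceeds the number of blow-ups in $S'\to S$
by $\eta$. The canonical degree of the reduced fiber grows by $1$ when a node
is blown up, and is unchanged by a free blow-up. As there are $|C|$ blow-ups in
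all,
\[
K_X\cdot R=|C|+\eta-\vartheta-\sigma .
\]
Therefore $v_4=\sigma+1-\eta$.

Let us ignore the tails when counting neighbors. Then a curve gains a neighbor
only through a branching on it, and a curve created in $X\to S'$ starts with at
most two neighbors.

For the types $II$, $III$, $IV$ we have $v_4=\sigma$. It takes one branching to
give $\Gamma_0$ four neighbors, and at least two for any other curve. So either
$\sigma=0$, or $\sigma=1$ and the branching is on $\Gamma_0$.

For a starred type we have $v_4=\sigma+1$, so some center of valency $4$ needs
no branching. Then $F$ has type $I_0^*$, and that center is the central curve
of $F$. Its weight goes from $2$ to $3$ by Theorem~\ref{list}, so at least
three of the four nodes of $F$ are not blown up. The corresponding outer curves
have $a=\eps>0$, so none of their points is blown up. They form three legs
$[2]$, which contradicts Theorem~\ref{list}.
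\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shears and M-modifications of elliptic fibers}\label{s4}

\begin{proposition}\label{cycle}
If $F$ has type $I_d$, then $R$ is $I_d(n,\alpha)$ for some $n$ and $\alpha$.
\end{proposition}

\begin{proof}
All components of $F$ have $a=\eps>0$, so only nodes are blown up. Thus $R$ is
a cycle, which its $d$ bridges cut into $d$ Wahl chains. Unroll the cycle into
an infinite chain. Label the components of $F$ by the vectors $(1,j)$,
$j\in\Z$, and label the curve created at a node by the sum of the two labels.
Then \eqref{toric} gives the weights in $X$. (This includes $d=1$, where the
first blow-up gives $F$ weight $4$.) By \eqref{rules}, a curve with label $v$
has $a=\eps\det(v,w)$, where $w=(0,1)$. Hence all bridges have
$\det(v,w)=1/\eps$. By Lemma~\ref{wahlcone}, $\tau_w$ takes each bridge to the
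next one. It therefore takes each Wahl chain to the next one, and they are all
equal.
\end{proof}

Now let $F$ be of type $II$, $III$ or $IV$. If there is a branching, we perform
it first, and we regard its exceptional curve as a fourth end, of weight $m=1$.
This end is also black and satisfies \eqref{ends}. By Lemma~\ref{white} and
Proposition~\ref{shape}, $R$ consists of $\Gamma_0$, of some tails, and of one
chain running from each end $G$ towards $\Gamma_0$. We call this chain the
\emph{arm} of $G$.

Fix an end $G$, and let $m$ be its initial weight, as in \eqref{ends}. Take a
basis $g,c$ of $\Z^2$ with $\det(g,c)=1$. Label $G$ by $g$, label $\Gamma_0$ by
$c$, and label the curve created at a node of the arm by the sum of the two
labels. We name curves by their labels. Put $u_0=mg-c$, so that
$\det(u_0,g)=1$. The vector $u_0$, the labels of the arm, and $c$ form a
resolution of $\cone{u_0,c}$, whose chain is the arm with its tails contracted.

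By \eqref{rules}, $a$ is a linear function of the label, and $a(u_0)=1$ by
\eqref{ends}. Write $a(g)=x/n$ in lowest terms, so that $0<x<n$, and put
\begin{equation}\label{defw}
w=ng-xu_0=xc+yg,\qquad\text{where }\ y=n-mx=-na_0 .
\end{equation}
Then $w$ is primitive and $a(v)=\det(v,w)/n$, as one checks on $u_0$ and $g$.
In particular $w$ is the only possible label with $a=0$.

\begin{lemma}\label{orbit}
Let $u_1,\dots,u_s$ be the bridges of the arm, numbered starting from $G$. Then
the curves strictly between $u_{j-1}$ and $u_j$ form a Wahl chain, and
\[
u_j=\tau_w(u_{j-1})=u_0+jn\,w .
\]
\end{lemma}

\begin{proof}
These curves have $a>0$ by linearity, so they carry no tails. They form a
connected component of $C$ which is a chain, and hence a Wahl chain. Since
$a(u_{j-1})=a(u_j)=1$, Lemma~\ref{wahlcone} applies.
\end{proof}

\begin{proposition}\label{positive}
If $a_0>0$, then $R$ is $II(4)$, $II(5)$, $III(3)$ or $IV(2)$.
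\end{proposition}

\begin{proof}
All curves have $a>0$, so there are three arms and no tails. An arm without
bridges contains no $(-1)$-curve, so it is $[m]$. Take an arm with $s\geq1$
bridges, and put $\delta=-y\geq1$. By Lemma~\ref{orbit} we have
$1\leq\det(u_s,c)=m-sn\delta$. Therefore
\[
m-1\ \geq\ sn\delta\ \geq\ n\delta\ \geq\ n+\delta-1\ =\ mx-1\ \geq\ m-1 .
\]
Equality holds throughout. As $n\geq2$, we get $s=x=\delta=1$ and $n=m-1$. So
$m\geq3$, $a_0=1/(m-1)$, and the only $(-1)$-curve of the arm is
$u_1=g+(m-2)c$. Hence the arm is produced by $m-2$ blow-ups on $\Gamma_0$, and
read from the center it is $[\mathbf1,2^{m-3},m+1]$.

It follows that exactly $\rho$ arms have a bridge, and that they share the same
$m\geq3$. The possibilities are $m=3$ or $6$ in type $II$, $m=4$ in type $III$,
and $m=3$ in type $IV$. These are the four configurations in the statement.
\end{proof}

When $a_0\leq0$, we call a configuration as above \emph{basic} if it has no
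bridges and each of its tails is a single $(-1)$-curve.

\begin{proposition}\label{unslide}
If $a_0\leq0$, then $R$ is obtained by slidings from a basic configuration with
$\rho$ white curves, whose black part is a star graph of Theorem~\ref{list}.
\end{proposition}

\begin{proof}
Take an arm with $s\geq1$ bridges. Since $y\geq0$, the vector $w$ lies in
$\cone{g,c}$. We claim that it is the label of a curve. If not, then
$w=\beta v+\beta'v'$ for two consecutive labels $v,v'$ and integers
$\beta,\beta'\geq1$. The form $\det(u_0,\cdot\,)$ is positive on labels, so
$\det(u_0,v)<\det(u_0,w)=n$. Hence
\[
\det(v,u_1)=n\beta'-\det(u_0,v)>0,\qquad \det(u_1,w)=n>0 .
\]
This places the label $u_1$ strictly between $v$ and $v'$, which is absurd.

The curves strictly between $u_s$ and $w$ are black and carry no tails. So they
form the chain $L$ of the minimal resolution of $\cone{u_s,w}$. The curves
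strictly between $u_{s-1}$ and $w$ form the chain
\[
[\,\text{Wahl chain},\ 1,\ L\,].
\]
Blow it down to the minimal resolution of
$\cone{u_{s-1},w}=\tau_w^{-1}\cone{u_s,w}$. \emph{The resulting chain is again
$L$.} We check what happens at its two sides.
\begin{itemize}
\item The curve next to $u_{s-1}$ is not contracted. Otherwise its label would
be $u_{s-1}+v$ with $a(v)\geq0$, whereas it has $a<1$. So $G$ survives, and the
earlier bridges and Wahl chains are not affected.
\item Each contraction next to $w$ lowers the weight of $w$ by $1$, and
replaces the neighboring label $v$ by $v-w$. In total $v$ is replaced by
$\tau_w^{-1}(v)=v-w$, so the weight of $w$ drops by exactly $1$.
\end{itemize}
Now blow up a general point of the curve $w$. This restores the weighted graph
of the connected component of $C$ that contains $\Gamma_0$, and it creates a
tail $[1]$ since $a(w)=0$. We have undone a slide, trading the bridge $u_s$ for
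a tail.

The new arm has the same description, with bridges $u_1,\dots,u_{s-1}$. So we
can remove all bridges in this way, and then undo Aslides until all tails are
$[1]$. The number of white curves does not change. In the end the black part is
a star with three or four legs. It is the graph of a connected component of the
original $C$, so it is listed in Theorem~\ref{list}.
\end{proof}

\begin{proposition}\label{basic}
The basic configurations of Proposition~\ref{unslide} are listed in
Table~\ref{tabQHD}.
\end{proposition}

\begin{proof}
An arm without tails is $[m]$, since it contains no $(-1)$-curve. We call it
\emph{short}, and we call the other arms \emph{long}. If $a_0=0$, then all
tails are attached to $\Gamma_0$ and all arms are short. This is the first
block of the table.

Assume that $a_0<0$, and take a long arm with $k$ tails. They are attached to
$w$, which lies strictly between $g$ and $c$. Once they are contracted, some
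curve strictly between $g$ and $c$ has weight $1$, and only $w$ can. Hence $w$
has weight $1+k$, and the labels of the arm are those of the minimal
resolutions of $\cone{g,w}$ and $\cone{w,c}$. By \eqref{ends} and \eqref{defw},
$w$ depends only on $m$ and $a_0$. We record the consequences.
\begin{itemize}
\item[(i)] A long arm has at least two curves, and there are between $1$ and
$\rho$ long arms.
\item[(ii)] The weights of the short arms are taken from the triple $(2,3,6)$,
$(2,4,4)$ or $(3,3,3)$, according to the type of $F$.
\item[(iii)] Two long arms with the same $m$ differ at most in the weight of
$w$.
\end{itemize}
We now go through Theorem~\ref{list}.

\smallskip\noindent
\textbf{Valency 4.} The three short legs determine the type of $F$. We get the
graphs in the last block.

\smallskip\noindent
\textbf{Valency 3, one long leg.} By (ii), the weights of the two short legs
are $(2,3)$, $(2,6)$ or $(3,6)$ in type $II$, $(2,4)$ or $(4,4)$ in type $III$,
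and $(3,3)$ in type $IV$. Up to the symmetries of (a) and (c), this leaves the
following parameters:
\[
\begin{array}{c|c|c}
\text{family} & \text{short legs} & \text{solutions}\\ \hline
\text{(a), } p=q=0<r & 3,\ r+3 & r=3\\
\text{(b), } r=0 & p+3,\ q+4 & (p,q)=(0,2),(1,0)\\
\text{(c), } r=0<q & 2,\ q+4 & q=2\\
\text{(d)} & 2,\ r+4 & r=0,2\\
\text{(e)} & 3,\ p+3 & p=0,3\\
\text{(g)} & p+3,\ r+4 & (p,r)=(0,2),(1,0)
\end{array}
\]
There is no condition on (h), (i), (j), or on (f) with $q\geq1$. These are the
graphs in the second block.

\smallskip\noindent
\textbf{Valency 3, several long legs.} The family is (a), (b) or (c), and $F$
has type $III$ or $IV$ by (i).

In type $IV$, short legs are $[3]$, which excludes (c), and long legs have
equal length by (iii). In (b) this gives $p=0$ and $r=q+1$, that is, IV.v3.b.
In (a), a short leg $[3]$ would force a second short leg. So all legs are long
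and $p=q=r$, that is, IV.v3.a.

In type $III$ there are two long legs, each with one tail. In (c) the short leg
is $[2]$, so both long legs have $m=4$. Then $q=r$ by (iii), which gives
III.v3.c. In (a) and (b) the short leg must be $[4]$. In (a) we may then assume
that $q=0$, $p=1$ and $r\geq1$. The leg $[2,r+3]$ comes from blowing up a
single node, so $r+3=m+1$ with $m\in\{2,4\}$. Hence $r=2$, which gives
III.v3.a.

Family (b) does not occur in type $III$. Indeed, we would have $p=1$ and a leg
$[2^q,3,2,r+3]$, in which $w$ has weight $2$. Put $z_j=c+jg$. The center has
weight $3$, so it is blown up just once for each long arm, and our leg starts
with $z_1$. We apply \eqref{toric} with the tail contracted. If $w$ is among
the first $q$ curves, then $w=z_j$ for some $j$, and the next label is
$z_j-z_{j-1}=g$. So the leg ends too early. Otherwise the labels are
$z_1,\dots,z_{q+1}$, then $w=3z_{q+1}-z_q$, and the last one is
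$w-z_{q+1}=z_{q+2}$ instead of $g$.

\smallskip\noindent
\textbf{Position of the tails.} We have found the star graphs of the table, and
it remains to justify the dots. The blow-ups of nodes needed to create a vector
$w$ produce the following arms, read from the center:
\[
\begin{array}{c|l|l}
w & \quad j\geq1 & \quad j=0\\ \hline
z_j & [2^{j-1},1,m+j] & \\
z_j+z_{j+1} & [2^{j-1},3,1,2,m+j+1] & [1,2,m+1]\\
2z_j+z_{j+1} & [2^{j-1},4,1,2,2,m+j+1] & [1,2,2,m+1]\\
z_j+2z_{j+1} & [2^{j-1},3,2,1,3,m+j+1] & [2,1,3,m+1]
\end{array}
\]
They raise the weight of the center by $1$ if $j\geq1$, and by $2$, $3$, $2$
respectively if $j=0$. So each entry in the last three blocks of
Table~\ref{tabQHD} is obtained by creating the listed vector $w=xc+yg$ on each
long arm, and blowing up one general point of $w$ for each dot.

For this sequence of blow-ups, and for $\eps$ as in the last column, consider
the divisor $D=(1-\eps)\pi^*F-E$. In every row $1/\eps=N(1+y/(mx))$. By
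\eqref{ends} and the sum rules in \eqref{rules}, this says that $D$ has
coefficient $1$ on the dotted curves, and hence coefficient $0$ on the added
$(-1)$-curves. Thus $D$ is supported on the star graph, where $K_X+D$ is
numerically trivial. So $D$ computes the log discrepancies of that graph, and
the dotted curves are the ones with $a=0$.

Since log discrepancies depend only on the graph, the tails of our basic
configuration are attached to the dotted curves. Their distribution is forced
when there is one long leg, and when there are $\rho$ of them. In the only
other case, IV.v3.b, it is forced by the weight $1+k$ of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{fibration} gives the fibration. Take a fiber through a
singular point of $W$, and assume that $R$ is not one of the three
configurations in Lemma~\ref{small}. By Proposition~\ref{shape}, $F$ has type
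$I_d$, $II$, $III$ or $IV$. If the type is $I_d$, or if $a_0>0$, then $R$ is in
Table~\ref{tabWahl} by Propositions~\ref{cycle} and \ref{positive}. If
$a_0\leq0$, then $R$ is obtained from an entry of Table~\ref{tabQHD} by
slidings, by Propositions~\ref{unslide} and \ref{basic}.
\end{proof}

\begin{remark}
No entry of Table~\ref{tabQHD} is superfluous. The proof of
Proposition~\ref{basic} constructs each of them over any fiber of its type,
with $K_X+D$ numerically trivial on $R$. By \cite{BS}, the star graph contracts
to a \QHD{} singularity, provided that in valency $4$ the point of the branching
is chosen with a suitable cross ratio.
\end{remark}

\begin{remark}
The names in Table~\ref{tabQHD} follow \cite[Tables 1--4]{CU}, and $1-\eps$
agrees with the values of $\lambda$ in \cite[Table 4]{CU}. In that table the
family IV.v3.e is labeled IV.v3.c, and a separate entry IV.v4.a.0 has the value
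of $\lambda$ of our IV.v4.a with $p=0$. The family II.v3.g occurs for every
$q\geq0$, in agreement with \cite[Table 4]{CU}, so the constraint $q=0$ in
\cite[Table 1]{CU} should be dropped.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
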